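\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
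\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[The Cheeger-Fukaya-Gromov question for CSC metrics]{The Cheeger-Fukaya-Gromov question for constant scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every complete constant scalar curvature (CSC) metric of bounded curvature in dimension $n\geq 3$ is $C^1$-close to an $\cN$-invariant, $(\rho,k)$-round CSC metric. This answers the CSC case of a question of Cheeger-Fukaya-Gromov, with no assumption on the diameter, the limit space, or the spectrum. The value of the scalar curvature can be preserved whenever it is nonzero or the diameter is bounded. The main tool is an iteration which lowers the scalar curvature exactly to a given constant and preserves local symmetries.
\end{abstract}
\maketitle

\section{Introduction}
We consider complete connected Riemannian manifolds of bounded curvature, with no lower bound on the injectivity radius. Cheeger-Fukaya-Gromov \cite{CFG} showed that such a metric is $C^1$-close to one which is invariant under a nilpotent Killing structure, or \textit{$\cN$-structure}, whose orbits contain all sufficiently collapsed directions. The quantitative form of this symmetry is called \textit{$(\rho,k)$-roundness}; see Definitions~\ref{d:N} and~\ref{d:round}. They asked whether special properties of the original metric, such as being K\"ahler or Einstein, can be retained by the invariant one. We answer this question for constant scalar curvature (CSC) metrics.

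\begin{assumption}\label{a:main}
Let $(M^n,g)$, $n\geq3$, be a complete Riemannian manifold such that:
\begin{itemize}
\item The curvature satisfies $|\Rm(g)|\leq 1$;
\item The scalar curvature $S(g)$ equals a constant $v$.
\end{itemize}
\end{assumption}

The closest earlier result is due to Viaclovsky-Wang \cite{VW}. They treat sequences of such manifolds which have bounded diameter and collapse to a manifold $X$. When $v>0$ they also assume that $\frac{v}{n-1}$ is not an eigenvalue of the drift Laplacian of the limit. They obtain invariant CSC metrics which are $W^{1,p}$-close to the given ones. The new scalar curvature is $v$ if $v\neq0$, and a small constant of undetermined sign if $v=0$. For the Ricci-flat K\"ahler and hyperk\"ahler cases of the question, see \cite{HRW,SZ}.

Our main result holds in the same generality as the theorem of Cheeger-Fukaya-Gromov.

\begin{theorem}\label{t:main}
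Given $n\geq3$ and $\epsilon>0$, there are constants $\rho>0$, $k$ and $c_0,c_1,\dots$ with the following property. If $(M,g)$ satisfies Assumption~\ref{a:main}, then $M$ carries an $\cN$-structure with orbits of diameter less than $\epsilon$, and a smooth metric $g'$, such that:
\begin{itemize}
\item $g'$ is $\cN$-invariant and $(\rho,k)$-round;
\item $\Vert g'-g\Vert_{C^1(M,g)}<\epsilon$, and $|\nabla^j\Rm(g')|\leq c_j$ for all $j\geq0$;
\item $S(g')$ equals a constant $v'$, with $|v'-v|<\epsilon$.
\end{itemize}
Moreover, one can take $v'=v$ in each of the following cases:
\begin{enumerate}
\item $v\neq0$; the constants then depend also on a lower bound for $|v|$.
\item $v=0$ and $\diam(M,g)\leq D$; the constants then depend also on $D$.
\end{enumerate}
\end{theorem}

For sequences of bounded diameter we obtain the following. It removes the eigenvalue assumption and the smoothness of the limit from the main theorem of \cite{VW}, improves $W^{1,p}$ to $C^1$, and preserves the value of the scalar curvature also when $v=0$.

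\begin{theorem}\label{t:seq}
Let $(M_i^n,g_i)$ satisfy Assumption~\ref{a:main} with a fixed $v\in\RR$, and converge in the Gromov-Hausdorff sense to a compact metric space $X$. Then for $i$ large there are pure $\cN$-structures on $M_i$ and smooth invariant metrics $g_i'$ such that:
\begin{itemize}
\item $S(g_i')\equiv v$;
\item $\Vert g_i'-g_i\Vert_{C^1(M_i,g_i)}\to0$, so that $(M_i,g_i')\to X$;
\item The orbits are the fibers of $\epsilon_i$-Gromov-Hausdorff approximations $F_i:M_i\to X$, with $\epsilon_i\to0$. If $X$ is a closed Riemannian manifold, then $F_i$ is a smooth fibration with infranil fibers.
\end{itemize}
\end{theorem}

The proofs are completed in Section~\ref{s:main}. A global conformal correction of the invariant metric, as in \cite{VW}, meets two obstacles. The linearized equation may have a kernel. Also, without a diameter bound the symmetry group changes from place to place, and the solution of an elliptic equation does not inherit a symmetry which holds on only part of $M$.

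We instead aim at a slightly smaller constant, and remove the excess scalar curvature by local operations. Its low frequencies are cancelled by an invariant oscillation of the metric, and its high frequencies by a conformal factor which depends only on nearby data. Repeating this on smaller and smaller scales gives a sequence of metrics converging in $C^\infty$; see Section~\ref{s:lower}. The invariant oscillations are found in Section~\ref{s:phase}, where orbits of codimension one require a theorem of Hiss-Szczepa\'nski \cite{HS}. If $v\neq0$, the original value is restored by scaling. For $v=0$ we show in Section~\ref{s:avg} that, in a suitable gauge, averaging over small orbits does not decrease Perelman's $\lambda$-functional.

\begin{remark}
That scalar curvature can be lowered by an almost prescribed amount is a theorem of Lohkamp \cite{Loh}, reproved by convex integration in \cite{ART}. Wan \cite{Wan} obtained exactly constant values, with first derivative bounds, by following such a deformation with a global conformal change. These results involve no symmetry. The new features of our Theorem~\ref{t:lower} are that the exact solution is produced locally, and that it preserves an $\cN$-structure with estimates which are uniform under collapse. The averaged effect of transverse traceless waves is classical \cite{Isa}, and the combination of oscillation, smoothing and iteration goes back to Nash \cite{Nash1,Nash2}. Using the Ricci flow to retain curvature bounds under symmetrization is an idea of Rong \cite{Rong}.
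\end{remark}

\begin{remark}
If $v=0$ and there is no diameter bound, Theorem~\ref{t:main} gives an invariant CSC metric, but we do not know whether it can be chosen scalar-flat. As in \cite{CFG}, the curvature bounds $c_j$ depend on $\epsilon$.
\end{remark}

\section{Preliminaries}\label{s:pre}

\subsection{Function spaces}
For a tensor $T$ we write $\Vert T\Vert_j=\sum_{l\leq j}\sup|\nabla^lT|$. H\"older norms $\Vert T\Vert_{j,\alpha}$ are defined by parallel transport along geodesics of length at most one. Given a sequence $A=(A_j)$, a complete metric is \textit{$A$-regular} if $|\nabla^j\Rm|\leq A_j$ for all $j$. The pull-back of such a metric by $\exp_x$ has uniformly smooth coefficients on a ball of definite size in $T_xM$, which we call the \textit{local cover} at $x$. Hence interior elliptic estimates, and the interpolation inequality
\begin{align}\label{e:interp}
\Vert T\Vert_j\leq C\Vert T\Vert_0^{1-j/l}\Vert T\Vert_l^{j/l},\qquad j\leq l,
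\end{align}
hold with constants independent of the injectivity radius. We write $B(Z,r)$ for the open $r$-neighborhood of a set $Z$.

\subsection{Nilpotent structures}
It is convenient to describe an $\cN$-structure by an atlas; compare \cite[Section~2.1]{HRW}. Let $(M,\hat g)$ be complete.

\begin{definition}\label{d:N}
A \textit{pure $\cN$-structure} on an open set $U\subseteq M$ is a locally constant sheaf $\fn$ of nilpotent Lie algebras of Killing fields on $U$, of constant dimension (possibly zero), whose orbits are compact embedded submanifolds. An \textit{$\cN$-structure} on $M$ is a locally finite open cover $\{U_s\}$ with pure structures $\fn_s$, such that $\fn_s\subseteq\fn_{s'}$ on $U_s\cap U_{s'}$ whenever $\dim\fn_s\leq\dim\fn_{s'}$. A tensor is \textit{invariant} if its Lie derivative along every local section of every $\fn_s$ vanishes.
\end{definition}

Let $\cO_s(x)$ be the $\fn_s$-orbit of $x$. If $x\in U_s\cap U_{s'}$ and $\dim\fn_s\leq\dim\fn_{s'}$, then
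\begin{align}\label{e:nest}
\cO_s(x)\subseteq\cO_{s'}(x),
\end{align}
since the intersection of these orbits is open and closed in $\cO_s(x)$. On the universal cover of a component of $U_s$, the sheaf $\fn_s$ integrates to an isometric action of a nilpotent Lie group, because the orbits are compact. It follows that
\begin{align}
U_s(t)=\{x: d(x,M\setminus U_s)>t\}
\end{align}
is a union of orbits, and that the distance to an orbit $\cO\subseteq U_s(t)$ is $\fn_s$-invariant on $B(\cO,t)$. We call a tensor \textit{$t$-invariant} if it is $\fn_s$-invariant on $U_s(t)$ for each $s$. For a pure structure on $M$ this is the same as invariant.

\begin{definition}[\cite{CFG}]\label{d:round}
An invariant metric is \textit{$(\rho,k)$-round} if for each $p\in M$ there are an index $s$, an open union of $\fn_s$-orbits $V$ with $B(p,\rho)\subseteq V\subseteq U_s$, and a normal covering $\tilde V\to V$ with deck group $\Lambda$, such that:
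\begin{itemize}
\item $\fn_s$ generates a connected nilpotent group $N$ of isometries of $\tilde V$, and $[\Lambda:\Lambda\cap N]\leq k$;
\item The injectivity radius of $\tilde V$ is at least $\rho$ at all points at distance at least $\rho$ from its boundary.
\end{itemize}
\end{definition}

If $\cO_s(p)$ is a point, then $\Lambda\cap N$ is trivial and $|\Lambda|\leq k$. Under a curvature bound, the volume of $B(p,\rho)$, and hence the injectivity radius at $p$ \cite{CGT}, is then bounded below. Thus the orbits have positive dimension wherever $M$ is sufficiently collapsed.

\subsection{Operators of finite range}
Suppose that $\hat g$ is $A$-regular and invariant, and that $r>0$ is small. Fix a radial function $\chi\geq0$ in $C_c^\infty(\{|\xi|<1\})$ which has integral one and is positive for $|\xi|\leq\frac12$. Define
\begin{align}
\cK_rT(x)=\int_{T_xM}\chi(\xi)\,\Pi_{r\xi}^{-1}T(\exp_xr\xi)\,d\xi,
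\end{align}
where $\Pi_{r\xi}$ is parallel transport along the geodesic. Let $\cK_r^N$ be defined in the same way from a radial kernel, no longer nonnegative, whose moments of orders $1,\dots,N-1$ vanish. Differentiating the kernel, and using Taylor's formula along geodesics, gives
\begin{align}\label{e:moll}
\Vert\cK_r^NT\Vert_{j+l}\leq Cr^{-j}\Vert T\Vert_l,\qquad \Vert T-\cK^N_rT\Vert_j\leq Cr^N\Vert T\Vert_{j+N}.
\end{align}
This includes $\cK_r$, with $N=1$. These operators commute with local isometries, so they take $t$-invariant tensors to $(t+r)$-invariant tensors. On functions, $\cK_r$ is symmetric with respect to the volume measure, since the geodesic flow preserves the Liouville measure.

We also need a parametrix of finite range. We use the wave equation, as in \cite{CGT}.

\begin{lemma}\label{l:param}
Let $\gamma$ be a metric with $\frac12\hat g\leq\gamma\leq2\hat g$ and $\Vert\gamma\Vert_{j+1}\leq B_jr^{-j}$ for all $j\geq0$. There are linear operators $R,G$ on smooth functions with $-\Delta_\gamma Gf=f-Rf$, such that:
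\begin{enumerate}
\item $Rf(x)=\int K_x f\,dvol(\hat g)$, where the integral is over the local cover at $x$, the kernel $K_x$ is supported in the ball of radius $2r$, and $|K_x|+r|\nabla K_x|\leq Cr^{-n}$.
\item If $\lambda\geq r^{-1}$ and $\Vert f\Vert_j\leq B_j\lambda^j$ for all $j$, then
\begin{align*}
|Gf|\leq Cr^2,\qquad|\nabla Gf|\leq Cr,\qquad\Vert Gf\Vert_{j+2}\leq C_j\lambda^j(\lambda r)^{1/10}.
\end{align*}
\item If $\gamma$ and $f$ are $t$-invariant, then $Gf$ is $(t+2r)$-invariant.
\end{enumerate}
The constants depend only on $n$, $A$ and $(B_j)$.
\end{lemma}
\begin{proof}
Let $W(\sigma)$ solve $\partial_\sigma^2W=\Delta_\gamma W$ with $W(0)=f$ and $\partial_\sigma W(0)=0$. Fix $\beta\in C_c^\infty(-1,1)$ of integral one, and put
\begin{align*}
Rf=\int\beta(\sigma)W(r\sigma)\,d\sigma,\qquad Gf=\int\beta(\sigma)\int_0^{r\sigma}(r\sigma-\sigma')W(\sigma')\,d\sigma'\,d\sigma.
\end{align*}
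Taylor's formula gives $\Delta_\gamma Gf=Rf-f$. By finite propagation speed and uniqueness, $Rf(x)$ and $Gf(x)$ are determined by $\gamma$ and $f$ on the ball of radius $2r$ in the local cover at $x$. This proves (3) and the statement about the support.

Now work on the local cover and rescale so that $r=1$; the coefficients of $\gamma$ are then uniformly smooth. For $|\sigma|\leq1$, the local $L^2$ norm of $W(\sigma)$ is bounded by that of $f$ on a larger ball. So the same is true of $Gf$. It is also true of $\Delta_\gamma^jR\Delta_\gamma^lf$, since the Laplacians become derivatives of $\beta$. Elliptic regularity gives (1). Finally, interior estimates for $-\Delta_\gamma Gf=f-Rf$ bound $\Vert Gf\Vert_1$ by $C\Vert f\Vert_0$, and $\Vert Gf\Vert_{j+2}$ by $C\Vert f\Vert_{j,1/10}\leq C_j(\lambda r)^{j+1/10}$. Scaling back gives (2).
\end{proof}

\section{Cheeger-Fukaya-Gromov symmetrization theorem}\label{s:cfg}
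We use the results of \cite{CFG} in the form in which they are proved there, namely for $A$-regular metrics.

\begin{theorem}[{\cite[Theorems 1.3 and 1.7, Sections 5--8]{CFG}}]\label{t:cfg}
Given $n$, $A$ and $\delta>0$, there are $\rho$, $k$ and $(C_j)$ such that every $A$-regular $(M^n,g)$ carries an $\cN$-structure with orbits of diameter at most $\delta$, and an invariant $(\rho,k)$-round metric $\hat g$, with
\begin{align}
\Vert\hat g-g\Vert_2\leq\delta,\qquad\Vert\hat g\Vert_j\leq C_j\quad\text{for all }j.
\end{align}
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{CFG} starts from a metric of bounded curvature, which is first smoothed, and so it records only $C^1$-closeness. The stronger closeness for an $A$-regular metric comes from the choice of parameters in the construction. The charts arise from fibrations of pieces of the frame bundle. If a base has injectivity radius at least $\iota$ and the fibers have diameter at most $d$, averaging changes the $j$th derivative of the metric by at most $c(n,A,j)\,d\,\iota^{-1-j}$ \cite[Proposition~4.9]{CFG}. For each dimension of the base, $d$ is chosen after $\iota$, and may be taken small compared with any given power of $\iota$. Compare \cite{Rong} and \cite[Section~2]{CT}.
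\end{remark}

Theorem~\ref{t:seq} and part (2) of Theorem~\ref{t:main} use only the following bounded diameter version.

\begin{theorem}[{\cite{Fuk}, \cite[Sections 2--4 and 8]{CFG}}]\label{t:pure}
If $\diam(M,g)\leq D$, then Theorem~\ref{t:cfg} holds, with constants depending also on $D$, with a pure structure on $M$ and with $\Vert\hat g-g\Vert_{10}\leq\delta$. The orbits of the lifted structure on the orthonormal frame bundle of $\hat g$ are the fibers of a smooth fibration, and have intrinsic diameter at most $\delta$. The structure may be chosen so that, in addition:
\begin{enumerate}
\item If $\diam(M,g)\leq d_0(n,A,\delta)$, then $M$ is a single orbit.
\item If $A$-regular manifolds $M_i$ converge to a compact space $X$, then along a subsequence the orbits are the fibers of $o(1)$-Gromov-Hausdorff approximations $M_i\to X$. These are smooth fibrations with infranil fibers if $X$ is a closed Riemannian manifold.
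\end{enumerate}
\end{theorem}

\section{Invariant phases and polarizations}\label{s:phase}
In this section and the next, norms and distances refer to $\hat g$ unless otherwise indicated, and we assume the following.

\begin{assumption}\label{a:inv}
The manifold $(M^n,\hat g)$, $n\geq3$, is $A$-regular and invariant under an $\cN$-structure, and $t\in(0,1)$ is such that:
\begin{itemize}
\item $B(\cO,t)\neq M$ for every orbit $\cO$;
\item The injectivity radius is at least $t$ at every point which lies in no $U_s(t)$ with $\fn_s\neq0$.
\end{itemize}
\end{assumption}

We construct a phase $\phi$ for our oscillations, and a tensor $T$ which determines their polarization.

\begin{proposition}\label{p:phase}
For $0<\ell\leq\ell_0(n,A,t)$ there are a smooth $2t$-invariant function $\phi$ and a smooth $2t$-invariant symmetric $2$-tensor $T$, of rank at most $n-2$ at each point, such that:
\begin{enumerate}
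\item $\Vert d\phi\Vert_j+\Vert T\Vert_j\leq C_j(n,A)\ell^{-j}$ for all $j$;
\item $T(\nabla\phi,\cdot)=0$, and $|d\phi|\geq\frac12$ on $\supp T$;
\item Every ball of radius $13\ell$ contains a point at which $|T|\geq c$.
\end{enumerate}
The constants $c>0$, $C_0$ and $C_1$ depend only on $n$.
\end{proposition}

The rank condition comes from the following lemma.

\begin{lemma}\label{l:ideal}
Let $\fn_s\neq0$, let $\cO\subseteq U_s(t)$ be an orbit of $\fn_s$, and let $B=B(\cO,r)$ with $r<t$. Then over $B$ there is a nonzero locally constant sheaf of ideals $\fa\subseteq\fn_s$ whose sections span a subspace of dimension at most $n-2$ in every tangent space.
\end{lemma}
\begin{proof}
No orbit has dimension $n$, since it would be all of $M$. If all orbits in $B$ have dimension at most $n-2$, take $\fa=\fn_s$.

Otherwise let $y\in B$ lie on an orbit of dimension $n-1$, and let $Y$ be a section vanishing at $y$. The skew-symmetric map $\nabla Y(y)$ preserves the tangent space of the orbit. There it is induced, up to sign, by $\operatorname{ad}_Y$, so it is nilpotent and hence zero. It also vanishes on the normal line, so $Y=0$. Thus $\dim\fn_s=n-1$, and it suffices to find any proper nonzero locally constant sheaf of ideals. If $\fn_s$ is not abelian, take $[\fn_s,\fn_s]$.

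Suppose that $\fn_s$ is abelian. The structure has cohomogeneity one on $B$, so by the slice theorem the orbit space of $B$ is a connected one-manifold, possibly with boundary. It is noncompact, since the range of $d(\cdot,\cO)$ on $B$ is $[0,r)$. So it is an open or half-open interval, and $B$ deformation retracts onto an orbit $\Sigma$. It is therefore enough to find the subsheaf over $\Sigma$.

If $\dim\Sigma<n-1$, take the isotropy algebras. They are nonzero, and locally constant along $\Sigma$ because $\fn_s$ is abelian. They are proper because an abelian subalgebra of $\mathfrak{so}(n)$ has dimension at most $n/2<n-1$.

If $\dim\Sigma=n-1$, then $\Sigma$ is a compact flat manifold and $\fn_s|_\Sigma$ is its sheaf of parallel vector fields. By Hiss-Szczepa\'nski \cite{HS}, the holonomy representation of a compact flat manifold of dimension at least two is reducible. This gives the subsheaf.
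\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:phase}]
We take $20\ell<t$, and $\ell$ so small that the curvature of $\ell^{-2}\hat g$ and its first ten derivatives are less than a small dimensional constant.

\textbf{Step 1: Choice of cells.} Add the chart $(M,0)$ to the structure. For $x\in M$, choose $s(x)$ to maximize $\dim\fn_s$ among the charts with $x\in U_s(t)$, and put $\cO_x=\cO_{s(x)}(x)$.

If $U_{s'}(2t)$ meets $B(\cO_x,t)$, then $\dim\fn_{s'}\leq\dim\fn_{s(x)}$. Indeed, some $y\in\cO_x$ lies in $U_{s'}(t)$. If $\fn_{s'}$ had larger dimension, \eqref{e:nest} would give $x\in\cO_{s'}(y)\subseteq U_{s'}(t)$, contrary to the choice of $s(x)$. Consequently, \textit{an $\fn_{s(x)}$-invariant tensor with compact support in $B(\cO_x,t)$ is $2t$-invariant on $M$.}

Choose a maximal family of the orbits $\cO_x$ at mutual distance at least $10\ell$. Do this first among those with the largest value of $\dim\fn_{s(x)}$, then enlarge the family using the next value, and so on. For each $x$, some point $y\in\cO_x$ then lies within $10\ell$ of a chosen orbit $\cO_{x'}$ with $\dim\fn_{s(x')}\geq\dim\fn_{s(x)}$. By \eqref{e:nest} we have $x\in\cO_{s(x')}(y)$, so $d(x,\cO_{x'})<10\ell$.

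The cells $B(\cO,5\ell)$ around the chosen orbits are disjoint and locally finite. It therefore suffices to construct invariant $\phi$ and $T$ with compact support in one cell $B=B(\cO,5\ell)$, satisfying (1) and (2), and with $|T|\geq c$ at some point of $B(\cO,3\ell)$. The orbit of that point passes within $3\ell$ of every point of $\cO$, which gives (3). Write $\fn$ for the sheaf belonging to $\cO$.

\textbf{Step 2: The phase.} Let $f=\cK_{\ell/4}\,d(\cdot,\cO)$. On $B$ this function is $\fn$-invariant, and
\begin{align*}
|f-d(\cdot,\cO)|\leq\ell/4,\qquad|\nabla^jdf|\leq C_j\ell^{-j}.
\end{align*}
By Assumption~\ref{a:inv}, there is a geodesic of length $2\ell$ which realizes the distance from its endpoint to $\cO$. Along it $f$ increases by at least $3\ell/2$, so it contains a point $z$ with $|df|(z)\geq\frac34$. Hence $|df|\geq\frac23$ on $B(z,c_1\ell)$, for some $c_1(n)\in(0,\frac14)$.

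\textbf{Step 3: The polarization.} We claim that there is an invariant symmetric tensor $T_0$ on $B$, of rank at most $n-2$, with $T_0(\nabla f,\cdot)=0$, with $|\nabla^jT_0|\leq C_j\ell^{-j}$, and with $|T_0|\geq c$ somewhere in $B(z,c_1\ell)$.

If $\fn=0$, then $\cO$ is a point with injectivity radius at least $t$. Let $y$ be a linear function of normal coordinates such that $dy$ is a unit covector orthogonal to $df$ at $z$. Put $\eta=|df|^2dy-\langle dy,df\rangle df$ and $T_0=\eta\otimes\eta$.

If $\fn\neq0$, take $\fa$ from Lemma~\ref{l:ideal}. Give its stalk at $y$ the Euclidean norm
\begin{align*}
\Vert Y\Vert_y^2=|Y(y)|^2+\ell^2|\nabla Y(y)|^2,
\end{align*}
and put $T_0(y)=\sum_aY_a^\flat(y)\otimes Y_a^\flat(y)$ for any orthonormal basis $\{Y_a\}$ of the stalk. This is invariant because $\fa$ consists of ideals. It has rank at most $n-2$, and it annihilates $\nabla f$ because $f$ is invariant.

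The Killing equation $\nabla^2Y=\Rm*Y$ shows that a section with $\Vert Y\Vert_y=1$ satisfies $|\nabla^jY|\leq C_j\ell^{-j}$ on the $\ell$-ball of the local cover at $y$. Writing $T_0$ near $y$ in terms of a fixed basis and its inverse Gram matrix gives the derivative bounds. The same equation shows that, after rescaling by $\ell^{-1}$, a section with $\Vert Y\Vert_z=1$ is close to an affine vector field of unit norm. So $|Y(y)|\geq c$ and $\Vert Y\Vert_y\leq C$ at some $y\in B(z,c_1\ell)$. As $\tr T_0(y)\geq|Y(y)|^2/\Vert Y\Vert_y^2$, the claim follows.

\textbf{Step 4: Cutting off.} Let $\zeta$ be smooth, equal to $1$ on $(-\infty,3]$ and to $0$ on $[\frac72,\infty)$. Let $\zeta_1$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac49,\infty)$. Then
\begin{align*}
\phi=\zeta(f/\ell-1)f,\qquad T=\zeta(f/\ell)\,\zeta_1(|df|^2)\,T_0
\end{align*}
have the required properties.
\end{proof}

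\section{Lowering the scalar curvature of an invariant metric}\label{s:lower}
The goal of this section is the following theorem.

\begin{theorem}\label{t:lower}
There are constants $\kappa_*(n)\in(0,1)$ and $C(n)$ such that the following holds under Assumption~\ref{a:inv}. If $v\in\RR$, $0<\kappa\leq\kappa_*$ and
\begin{align}
\kappa/2\leq S(\hat g)-v\leq2\kappa,
\end{align}
then there is a smooth $3t$-invariant metric $g'$ with $S(g')\equiv v$ and
\begin{align}
\Vert g'-\hat g\Vert_1\leq C(n)\sqrt\kappa,\qquad\Vert g'\Vert_j\leq C_j(n,A,t)\quad\text{for all }j.
\end{align}
\end{theorem}

\subsection{One step of the iteration}
One step at frequency $\lambda$ reduces the excess scalar curvature by the factor $\lambda^{-1/4}$. This gain does not deteriorate when the previous frequency, $\lambda^{1-2/m}$, is close to $\lambda$, and this will give convergence in $C^\infty$.

\begin{proposition}\label{p:step}
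Given an integer $m\geq3$ and a sequence $B=(B_j)$, there is $\lambda_*=\lambda_*(n,A,t,m,B)$ with the following property. Let $\lambda\geq\lambda_*$, $\lambda^{-m}\leq\kappa\leq1$ and $t'\geq2t$. Let $g$ be a $t'$-invariant metric with
\begin{align}\label{e:input}
\Vert g-\hat g\Vert_1\leq\tfrac14,\qquad\Vert g\Vert_{j+1}\leq B_j\lambda^{(1-2/m)j}\ \ (j\geq0),\qquad\tfrac\kappa2\leq S(g)-v\leq2\kappa,
\end{align}
where $|v|\leq\sup|S(\hat g)|+2$. Put $\kappa^+=\kappa\lambda^{-1/4}$. Then there is a $(t'+\lambda^{-1/4})$-invariant metric $g^+$ such that:
\begin{enumerate}
\item $\kappa^+/2\leq S(g^+)-v\leq2\kappa^+$;
\item $\Vert g^+-g\Vert_1\leq C(n)\sqrt\kappa$, and $\Vert g^+-g\Vert_j\leq\sqrt\kappa\lambda^j$ for $1\leq j\leq m$;
\item $\Vert g^+\Vert_{j+1}\leq C_j(n,A,m)\lambda^j$ for all $j\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The constants $C$, $C_j$, and those implicit in $O(\cdot)$, may depend on $n,A,m$, but not on $B$. We use the scales
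\begin{align}
r=\lambda^{-1/3},\qquad\ell=\lambda^{-2/3},\qquad\mu=\lambda^{1-1/m},
\end{align}
and put $N=m(m+4)$. Note that $\ell^{-1}\leq\mu$ and $\ell/r=(\lambda\ell)^{-1}=r$.

\textbf{Step 1: Smoothing.} Let $g_1=\cK^N_{1/\mu}g$. By \eqref{e:moll} and \eqref{e:input}, we have $\Vert g_1-g\Vert_j\leq C_jB_{j+N-1}\lambda^{j-1-N/m}$ for $j\geq1$. So for large $\lambda$,
\begin{align}\label{e:g1}
\Vert g_1-g\Vert_j\leq\kappa\lambda^{j-4}\ \ (1\leq j\leq m),\qquad\Vert g_1\Vert_{j+1}\leq C_j\mu^j\ \ (j\geq0).
\end{align}
The second estimate uses only the $C^1$ bound on $g$. Thus $S(g_1)-S(g)=O(\kappa\lambda^{-2})$, and
\begin{align}
\Theta_1:=S(g_1)-v-\kappa^+\in[\kappa/4,3\kappa].
\end{align}
We also have $\Vert\Theta_1\Vert_l\leq C_l\mu^{l+1}$ for every $l$. If $l\geq m(m+1)$, then $(\mu/\kappa)^{1/l}\leq\lambda^{1/m}$. Hence \eqref{e:interp} gives
\begin{align}\label{e:theta1}
\Vert\Theta_1\Vert_j\leq C_j\kappa\lambda^j\quad\text{for all }j.
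\end{align}

\textbf{Step 2: The amplitude.} Take $\phi$ and $T$ from Proposition~\ref{p:phase} at the scale $\ell$. In Steps 2--4, traces, inner products and differential operators are those of $g_1$; the norms $\Vert\cdot\Vert_j$ and the operator $\cK$ still refer to $\hat g$.

Restrict $T$ to $\ker d\phi$, take the trace-free part there, and extend it by zero in the direction $\nabla\phi$. This gives a smooth tensor $E$, supported in $\supp T$, with
\begin{align}\label{e:TT}
\tr E=0,\qquad E(\nabla\phi,\cdot)=0.
\end{align}
The restriction of $T$ to $\ker d\phi$ has norm comparable to $|T|$. It has a zero eigenvalue, since its rank is at most $n-2$. Hence $|E|\geq c(n)|T|$.

Put $w=|d\phi|^2|E|^2$ and $\cK=\cK_{30\ell}$. We have $w+\ell|\nabla w|\leq C(n)$, so part (3) of Proposition~\ref{p:phase} gives $c(n)\leq\cK w\leq C(n)$. Define $a>0$ and $F$ by
\begin{align}\label{e:amp}
a^2=8\,\cK\Big(\frac{\Theta_1}{\cK w}\Big),\qquad F=aE.
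\end{align}
Then $c(n)\kappa\leq a^2\leq C(n)\kappa$ and $\Vert a\Vert_j\leq C_j\sqrt\kappa\ell^{-j}$. With \eqref{e:g1}, this gives
\begin{align}\label{e:F}
|F|\leq C(n)\sqrt\kappa,\qquad\Vert F\Vert_{j+1}\leq C_j\sqrt\kappa\,\ell^{-1}\mu^j.
\end{align}

\textbf{Step 3: The linear term.} The linearized scalar curvature operator at $g_1$ is $Lh=\Div\Div h-\Delta\tr h-\langle\Ric,h\rangle$. By \eqref{e:TT}, we have $L(\lambda^{-1}e^{\ii\lambda\phi}F)=e^{\ii\lambda\phi}q$, where
\begin{align*}
q=\ii\langle d\phi,\Div F\rangle+\lambda^{-1}\big(\Div\Div F-\langle\Ric,F\rangle\big),\qquad\Vert q\Vert_j\leq C_j\sqrt\kappa\,\ell^{-1}\mu^j.
\end{align*}
For a complex function $b$ supported in $\supp T$,
\begin{align*}
L(e^{\ii\lambda\phi}b\,g_1)&=(n-1)\lambda^2|d\phi|^2e^{\ii\lambda\phi}(b-Zb),\\
Zb&:=\frac{1}{\lambda^2|d\phi|^2}\Big(2\ii\lambda\langle d\phi,db\rangle+\ii\lambda b\Delta\phi+\Delta b+\frac{S(g_1)}{n-1}b\Big).
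\end{align*}
Let $b_0=-q/((n-1)\lambda^2|d\phi|^2)$. Each application of $Z$ gains a factor $\mu/\lambda=\lambda^{-1/m}$, so
\begin{align*}
\Vert Z^lb_0\Vert_j\leq C_j\sqrt\kappa\,\ell^{-1}\lambda^{-2-l/m}\mu^j,\qquad0\leq l\leq N.
\end{align*}
Define
\begin{align}
h=\operatorname{Re}\Big[e^{\ii\lambda\phi}\Big(\lambda^{-1}F+\sum_{l<N}(Z^lb_0)\,g_1\Big)\Big],\qquad g_2=g_1+h.
\end{align}
The sum telescopes to $Lh=-(n-1)\lambda^2|d\phi|^2\operatorname{Re}(e^{\ii\lambda\phi}Z^Nb_0)$. Since $N/m=m+4$ and $\kappa\geq\lambda^{-m}$, we obtain
\begin{align}\label{e:h}
\Vert Lh\Vert_j\leq C_j\kappa\lambda^{j-3},\qquad\Vert h\Vert_j\leq C_j\sqrt\kappa\lambda^{j-1}.
\end{align}
More precisely, \eqref{e:F} gives
\begin{align}\label{e:jet}
\begin{split}
\lambda h&=\cos(\lambda\phi)F+O(r\sqrt\kappa),\\
\nabla h&=-\sin(\lambda\phi)\,d\phi\otimes F+O(r\sqrt\kappa),\\
\lambda^{-1}\nabla^2h&=-\cos(\lambda\phi)\,d\phi\otimes d\phi\otimes F+O(r\sqrt\kappa).
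\end{split}
\end{align}
In particular $\Vert h\Vert_1\leq C(n)\sqrt\kappa$ for large $\lambda$.

\textbf{Step 4: The quadratic term.} We have the expansion
\begin{align*}
S(g_2)=S(g_1)+Lh+Q(h)+O\big(|\Rm(g_1)||h|^2+|h|^2|\nabla^2h|+|h||\nabla h|^2\big),
\end{align*}
where $Q(h)$ is a universal contraction of $h\otimes\nabla^2h$ and $\nabla h\otimes\nabla h$. The last term is $O(\kappa/\lambda)$.

To evaluate $Q$ on the leading terms of \eqref{e:jet}, consider a metric $d\sigma^2+H(\sigma)$ on $\RR\times\RR^{n-1}$. Its scalar curvature is
\begin{align*}
-\tr(H^{-1}H'')+\tfrac34\tr\big((H^{-1}H')^2\big)-\tfrac14\big(\tr H^{-1}H'\big)^2.
\end{align*}
For $H=I+h(\sigma)$ with $\tr h=0$, the quadratic part is $\langle h,h''\rangle+\frac34|h'|^2$. By \eqref{e:TT} and \eqref{e:jet}, it follows that
\begin{align*}
Q(h)=\big(\tfrac34\sin^2\lambda\phi-\cos^2\lambda\phi\big)a^2w+O(\kappa r).
\end{align*}
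So $\Theta_2:=S(g_2)-v-\kappa^+$ satisfies
\begin{align}\label{e:theta2}
\Theta_2=\Big(\Theta_1-\frac{a^2w}8\Big)-\frac78a^2w\cos(2\lambda\phi)+O(\kappa r).
\end{align}
Every term of $S(g_2)-S(g_1)-Lh$ contains at least two factors of $h$, and either two derivatives or a factor $\Rm(g_1)$. Thus \eqref{e:g1}, \eqref{e:theta1} and \eqref{e:h} also give
\begin{align}\label{e:theta2j}
\Vert\Theta_2\Vert_j\leq C_j\kappa\lambda^j\quad\text{for all }j.
\end{align}

\textbf{Step 5: The conformal correction.} Let $\gamma=\cK_rg_1$. It satisfies the hypotheses of Lemma~\ref{l:param}, and $|\gamma-g_2|\leq Cr$. Let $R,G$ be the corresponding operators. We claim that
\begin{align}\label{e:low}
|R\Theta_2|\leq C\kappa r.
\end{align}
We integrate \eqref{e:theta2} against $K_x$ on the local cover at $x$, using the metric $\hat g$. By \eqref{e:amp} and the symmetry of $\cK$,
\begin{align*}
\int K_x\Big(\Theta_1-\frac{a^2w}8\Big)=\int\Theta_1\Big(K_x-\frac{\cK(wK_x)}{\cK w}\Big).
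\end{align*}
The quotient on the right is a weighted mean of $K_x$ over a ball of radius $30\ell$. The integral is therefore $O(\kappa\ell/r)=O(\kappa r)$. Next, integration by parts gives
\begin{align*}
\int K_xa^2w\cos(2\lambda\phi)=-\frac1{2\lambda}\int\Div\Big(K_xa^2w\frac{\nabla\phi}{|\nabla\phi|^2}\Big)\sin(2\lambda\phi)=O\Big(\frac\kappa{\lambda\ell}\Big)=O(\kappa r).
\end{align*}
This proves \eqref{e:low}.

Put $u=-G\Theta_2/(2n-2)$ and $g^+=e^{2u}g_2$. Then $2(n-1)\Delta_\gamma u=\Theta_2-R\Theta_2$. By \eqref{e:theta2j} and Lemma~\ref{l:param},
\begin{align}\label{e:u}
|u|\leq C\kappa r^2,\qquad|du|\leq C\kappa r,\qquad\Vert u\Vert_{j+2}\leq C_j\kappa\lambda^{j+1/15}.
\end{align}
Both $\gamma$ and $g_2$ are bounded in $C^1$, so
\begin{align*}
|(\Delta_{g_2}-\Delta_\gamma)u|\leq C(r\Vert u\Vert_2+\Vert u\Vert_1)\leq C\kappa\lambda^{-4/15}.
\end{align*}
Therefore
\begin{align*}
S(g^+)&=e^{-2u}\big(S(g_2)-2(n-1)\Delta_{g_2}u-(n-1)(n-2)|du|^2_{g_2}\big)\\
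&=v+\kappa^++O(\kappa\lambda^{-4/15}).
\end{align*}
Since $\frac4{15}>\frac14$, this proves (1) for large $\lambda$. Parts (2) and (3) follow from \eqref{e:g1}, \eqref{e:h}, \eqref{e:jet} and \eqref{e:u}. The only nonlocal operations were $\cK^N_{1/\mu}$, $\cK$ (twice), $\cK_r$ and $G$. Their total range is $\mu^{-1}+60\ell+3r\leq\lambda^{-1/4}$, which gives the invariance of $g^+$.
\end{proof}

\subsection{Smooth convergence}
\begin{proof}[Proof of Theorem~\ref{t:lower}]
We first fix the frequencies, independently of $\kappa$. With the constants from part (3) of Proposition~\ref{p:step}, let
\begin{align*}
B^{(m)}_j=\sqrt n+\max_{3\leq m'\leq m}C_j(n,A,m').
\end{align*}
Choose an increasing sequence $L_m\geq\max\{4^m,\lambda_*(n,A,t,m,B^{(m)})\}$. Let $m_0=3$, and take $\lambda_0\geq L_3$ with $2\lambda_0^{-1/4}\leq t$. For $\nu\geq1$ define $m_\nu$ and $\lambda_\nu$ by
\begin{align}
m_\nu=\max\{m:L_m\leq\lambda_{\nu-1}\},\qquad\lambda_\nu^{1-2/m_\nu}=\lambda_{\nu-1}.
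\end{align}
Then $\lambda_\nu/\lambda_{\nu-1}=\lambda_\nu^{2/m_\nu}\geq16$. So $m_\nu$ is nondecreasing and tends to infinity, and $\sum\lambda_\nu^{-1/4}\leq t$. Write
\begin{align*}
\bar\kappa_\nu=\prod_{\nu'<\nu}\lambda_{\nu'}^{-1/4}=\lambda_\nu^{-\omega_\nu}.
\end{align*}
We have $\omega_0=0$ and $\omega_\nu=(\omega_{\nu-1}+\frac14)(1-\frac2{m_\nu})$. By induction $\omega_\nu\leq m_\nu$. The increasing contraction $\omega\mapsto(\omega+\frac14)(1-\frac2m)$ has fixed point $(m-2)/8$, so $\liminf\omega_\nu\geq(m-2)/8$ for every $m$. Thus $\omega_\nu\to\infty$.

Let $\nu_0\geq1$ be the first index with $\bar\kappa_{\nu_0}\leq\kappa$. Put $\kappa_{\nu_0}=\kappa$ and $\kappa_{\nu+1}=\kappa_\nu\lambda_\nu^{-1/4}$. Then for $\nu\geq\nu_0$,
\begin{align}
\lambda_\nu^{-m_\nu}\leq\bar\kappa_\nu\leq\kappa_\nu\leq\bar\kappa_{\nu-1}\leq\lambda_\nu^{1-\omega_\nu}.
\end{align}
Starting from $g_{(\nu_0)}=\hat g$, we obtain $g_{(\nu+1)}$ from $g_{(\nu)}$ by Proposition~\ref{p:step}, with parameters $m_\nu$, $B^{(m_\nu)}$, $\lambda_\nu$, $\kappa_\nu$. The second and third conditions in \eqref{e:input} hold at the start, and afterwards by the previous step. The first holds if $\kappa_*(n)$ is small, because $\kappa_{\nu+1}\leq\kappa_\nu/2$ and hence
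\begin{align*}
\sum_\nu\Vert g_{(\nu+1)}-g_{(\nu)}\Vert_1\leq C(n)\sum_\nu\sqrt{\kappa_\nu}\leq C'(n)\sqrt\kappa.
\end{align*}
All these metrics are $3t$-invariant.

Fix $j\geq1$. Once $m_\nu\geq j$, we have
\begin{align*}
\Vert g_{(\nu+1)}-g_{(\nu)}\Vert_j\leq\lambda_\nu^{j+(1-\omega_\nu)/2},
\end{align*}
which is summable since $\omega_\nu\to\infty$. The finitely many earlier metrics are bounded in $C^j$ by part (3) of the proposition. So $g_{(\nu)}$ converges in every $C^j$ to a $3t$-invariant metric $g'$, with bounds depending only on $n,A,t,j$. Since $\kappa_\nu\to0$, we have $S(g')\equiv v$.
\end{proof}

\section{Averaging and Perelman's functional}\label{s:avg}
Let $(M,g)$ be closed and $A$-regular, and take $\hat g$ and the pure structure $\fn$ from Theorem~\ref{t:pure}, with $\delta$ small. In this section norms refer to $\hat g$, and $C$ depends only on $n$ and $A$. Let $\lambda_P(g)$ denote the lowest eigenvalue of $-4\Delta_g+S(g)$.

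\begin{proposition}\label{p:avg}
If $\delta\leq\delta_0(n,A)$, there is a smooth invariant metric $\bar g$ with
\begin{align}
\Vert\bar g-\hat g\Vert_2\leq C\delta,\qquad\lambda_P(\bar g)\geq\lambda_P(g).
\end{align}
Each $\Vert\bar g\Vert_j$ is bounded in terms of $n$, $A$, $j$ and the constants of Theorem~\ref{t:pure}.
\end{proposition}
\begin{proof}
\textbf{Step 1: The averaging operator.} Regard a tensor $T$ as an $O(n)$-equivariant function on the frame bundle of $\hat g$, and let $\cA T$ be its mean over the lifted orbits. The lifted sections of $\fn$ commute with $O(n)$ and with the flows of the standard horizontal vector fields. So these transformations permute the lifted orbits. They also preserve the normalized volume measures, since a density on an orbit which is invariant under $\fn$ is unique up to a constant.

It follows that $\cA$ is the $L^2$-orthogonal projection onto invariant tensors. It commutes with $\nabla$, with contractions, and with multiplication by invariant tensors, and it does not increase the norms $\Vert\cdot\Vert_{j,\alpha}$. In particular, the positive first eigenfunction of a Schr\"odinger operator with invariant coefficients is invariant.

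A lifted section $Y$ commutes with the canonical orthonormal parallelization of the frame bundle, so $|\nabla Y|\leq C|Y|$. Thus the lifted orbits have bounded second fundamental form and bounded curvature. By Li-Yau \cite{LY}, their first nonzero eigenvalue is at least $(C\delta)^{-2}$. The gradient of the function representing $T$ is at most $|\nabla T|+C|T|$. Hence, if $T$ has order at most two and $\cA T=0$, then for small $\delta$
\begin{align}\label{e:poinc}
\Vert T\Vert_0\leq C\delta\Vert\nabla T\Vert_0,\qquad\int_M|T|^2\,dm\leq C\delta^2\int_M|\nabla T|^2\,dm,
\end{align}
for every invariant smooth measure $dm$.

\textbf{Step 2: Gauge fixing.} The operator $PY=\Div(\mathcal L_Y\hat g)$ on vector fields is elliptic and self-adjoint, and it commutes with $\cA$. Fix $\alpha=\frac12$. By the Schauder estimate and \eqref{e:poinc}, we have $\Vert Y\Vert_{3,\alpha}\leq C\Vert PY\Vert_{1,\alpha}$ on $\ker\cA$. By the Fredholm alternative, $P$ is invertible on $\ker\cA$.

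For a small vector field $Y$, let $\Phi_Y(x)=\exp_xY(x)$ and write
\begin{align*}
\Phi_Y^*g=\hat g+\mathcal L_Y\hat g+\cR(Y).
\end{align*}
Here $\cR(Y)(x)$ is a smooth function of $x$, $Y(x)$ and $\nabla Y(x)$. We have $\cR(0)=g-\hat g$, and the derivative of $\cR:C^{3,\alpha}\to C^{2,\alpha}$ at $Y$ has norm at most $C(\delta+\Vert Y\Vert_{3,\alpha})$. Thus
\begin{align}\label{e:picard}
Y\mapsto-P^{-1}(1-\cA)\Div\cR(Y)
\end{align}
is a contraction of a ball of radius $C\delta$ in $C^{3,\alpha}\cap\ker\cA$. Let $Y$ be its fixed point.

To see that $Y$ is smooth with uniform bounds, let $Y_l$ be the iterates of \eqref{e:picard} starting from $0$. Suppose that they are bounded in $C^{j-1,\alpha}$, where $j\geq4$. Differentiate the equation for $Y_{l+1}$ a total of $j-2$ times and apply the Schauder estimate. The highest derivatives of $Y_l$ appear linearly, with a coefficient of size $C\delta$ which is independent of $j$. This gives
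\begin{align*}
\Vert Y_{l+1}\Vert_{j,\alpha}\leq C\delta\Vert Y_l\Vert_{j,\alpha}+C_j\big(1+\Vert Y_l\Vert_j+\Vert Y_{l+1}\Vert_j\big).
\end{align*}
After interpolation, $\Vert Y_{l+1}\Vert_{j,\alpha}\leq\frac12\Vert Y_l\Vert_{j,\alpha}+C_j'$. By induction on $j$, all derivatives of $Y$ are bounded.

The map $\Phi_Y$ is homotopic to the identity through local diffeomorphisms, so it is a diffeomorphism. Put
\begin{align*}
\bar g=\cA\,\Phi_Y^*g,\qquad h=\Phi_Y^*g-\bar g.
\end{align*}
Then $\bar g$ is invariant, $\cA h=0$, and $\Vert\bar g-\hat g\Vert_{2,\alpha}+\Vert h\Vert_{2,\alpha}\leq C\delta$. The fixed point equation says that $\Div_{\hat g}h=0$.

\textbf{Step 3: Concavity.} Let $\psi>0$ be the first eigenfunction of $-4\Delta_{\bar g}+S(\bar g)$, normalized so that the invariant measure $dm=\psi^2dvol(\bar g)$ has mass one. For $0\leq\sigma\leq1$ put $g_\sigma=\bar g+\sigma h$, and define $f_\sigma$ by $e^{-f_\sigma}dvol(g_\sigma)=dm$. By the Harnack inequality and Schauder estimates, $|\nabla f_\sigma|+|\nabla^2f_\sigma|\leq C$. Consider
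\begin{align*}
\cF(\sigma)=\int_M\big(S(g_\sigma)+|df_\sigma|^2_{g_\sigma}\big)\,dm.
\end{align*}
We have $\cF(0)=\lambda_P(\bar g)$ and $\cF(1)\geq\lambda_P(\Phi_Y^*g)=\lambda_P(g)$. Perelman's first variation formula \cite[Section~1.1]{Per} reads
\begin{align*}
\cF'(\sigma)=-\int_M\langle\Ric+\nabla^2f_\sigma,h\rangle\,dm,
\end{align*}
with all quantities taken with respect to $g_\sigma$. At $\sigma=0$ the tensor $\Ric+\nabla^2f_0$ is invariant. Since $\cA h=0$, we get $\cF'(0)=0$.

The second variation is computed as in \cite{CHI}. Since $\partial_\sigma f_\sigma=\frac12\tr h$, the Hessian of $\tr h$ cancels in
\begin{align*}
\partial_\sigma(\Ric+\nabla^2f_\sigma)=-\tfrac12\Delta h+\operatorname{Sym}\nabla\Div h+O(|h|+|\nabla h|).
\end{align*}
Integration by parts gives
\begin{align*}
\cF''(\sigma)=\int_M\Big(-\tfrac12|\nabla h|^2+|\Div h|^2+O\big(|h|^2+|h||\nabla h|\big)\Big)dm,
\end{align*}
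again with respect to $g_\sigma$. As $\Div_{\hat g}h=0$, we have $|\Div_{g_\sigma}h|\leq C\delta(|h|+|\nabla h|)$. By \eqref{e:poinc}, $\cF''\leq0$ for small $\delta$. Hence $\cF(1)\leq\cF(0)$, which is the desired inequality.
\end{proof}

\section{The invariant CSC metrics}\label{s:main}
Let $(M,g)$ satisfy Assumption~\ref{a:main}, and let $g_\theta$ be its Ricci flow at a small time $\theta>0$. By Shi \cite{Shi}, $g_\theta$ is $A$-regular with $A=A(n,\theta)$, and
\begin{align}\label{e:flow}
|\Rm(g_\theta)|\leq C(n),\qquad\Vert g_\theta-g\Vert_1\leq C(n)\sqrt\theta,\qquad v\leq S(g_\theta)\leq v+C(n)\theta.
\end{align}
The last estimate is the maximum principle for $\partial_\theta S=\Delta S+2|\Ric|^2$.

\subsection{The general case}\label{s:general}
\begin{proof}[Proof of Theorem~\ref{t:main}, except for part (2)]
Let $d_0=d_0(n,A,\theta)\leq1$ be as in Theorem~\ref{t:pure}. If $\diam(M,g_\theta)\leq d_0$, that theorem gives a round metric $\hat g$ with $\Vert\hat g-g_\theta\Vert_2\leq\theta$ and a single orbit. It is locally homogeneous, so $S(\hat g)$ is a constant within $C(n)\theta$ of $v$. We take $g'=\hat g$.

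Otherwise apply Theorem~\ref{t:cfg} to $g_\theta$ with $\delta=\min\{\theta,d_0/10\}$. We obtain a $(\rho,k)$-round metric $\hat g$ which is $A'$-regular, where $\rho$, $k$ and $A'$ depend only on $n$ and $\theta$. Assumption~\ref{a:inv} holds for some $t=t(n,\theta)\leq\rho/6$. The first condition holds because the orbits are small compared with $\diam M$. For the second, suppose that $p$ lies in no $U_s(t)$ with $\fn_s\neq0$. The chart at $p$ in Definition~\ref{d:round} then has $\fn_s=0$, and the observation after that definition applies.

By \eqref{e:flow}, we have $|S(\hat g)-v|\leq C_1\theta$ with $C_1=C_1(n)$. Put $\kappa=2C_1\theta$ and $v'=v-\kappa$, so that $\kappa/2\leq S(\hat g)-v'\leq2\kappa$. Theorem~\ref{t:lower} gives a $3t$-invariant metric $g'$ with
\begin{align}
S(g')\equiv v',\qquad\Vert g'-g\Vert_1\leq C(n)\sqrt\theta,\qquad|\nabla^j\Rm(g')|\leq c_j(n,\theta).
\end{align}
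The sets $U_s(\rho/2)$ still cover $M$. Together with the sheaves $\fn_s$ they form an $\cN$-structure, for which $g'$ is invariant.

It remains to check roundness. Given $p$, take $s$, $V$, $\tilde V$, $N$, $\Lambda$ as in Definition~\ref{d:round} for $\hat g$. Replace $V$ by $V'=B(\cO_s(p),\rho/4)\subseteq U_s(\rho/2)$, replace $\tilde V$ by a component $\tilde V'$ of the preimage of $V'$, and replace $\Lambda$ by the stabilizer of $\tilde V'$. The group $N$ acts on $\tilde V'$ by isometries of $g'$, and the index is still at most $k$. Every point of $\tilde V'$ lies within $\rho/4$ of the $N$-orbit of a lift of $p$. So small balls centered in $\tilde V'$ have volume bounded below, for $\hat g$ and hence for $g'$. The curvature bound for $g'$ and \cite{CGT} now bound the injectivity radius from below. Thus $g'$ is $(\rho',k)$-round with $\rho'=\rho'(n,\theta)$.

Taking $\theta$ small in terms of $n$ and $\epsilon$ proves the first assertion. If $v\neq0$, take also $\theta$ small compared with $\epsilon|v|$. Then $(v'/v)g'$ has scalar curvature $v$, which proves part (1).
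\end{proof}

\subsection{The scalar-flat case}\label{s:flat}
\begin{proof}[Proof of part (2) of Theorem~\ref{t:main}]
Let $v=0$ and $\diam(M,g)\leq D$. Choose $\delta_1=\delta_1(n,\theta)\leq\theta$ so small that, for $\delta\leq\delta_1$, Proposition~\ref{p:avg} applies to $g_\theta$ and gives $\Vert\bar g-g_\theta\Vert_2\leq\theta$. Put $d_0=d_0(n,A,\delta_1)$. Apply Theorem~\ref{t:pure} with $\delta=\delta_1$ and a single orbit if $\diam(M,g_\theta)\leq d_0$, and with $\delta=\min\{\delta_1,d_0/10\}$ otherwise. By \eqref{e:flow}, the resulting invariant metric $\bar g$ satisfies
\begin{align*}
|\Rm(\bar g)|\leq C(n),\qquad|S(\bar g)|\leq C(n)\theta,\qquad\lambda_P(\bar g)\geq\lambda_P(g_\theta)\geq0.
\end{align*}
Let $\kappa$ be the lowest eigenvalue of the conformal Laplacian $-4\frac{n-1}{n-2}\Delta_{\bar g}+S(\bar g)$. Since $\frac{n-1}{n-2}>1$, we have
\begin{align}
0\leq\lambda_P(\bar g)\leq\kappa\leq C(n)\theta.
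\end{align}
Let $u>0$ be the corresponding eigenfunction with $\max u=1$. It is invariant, and $|\Delta_{\bar g}u|\leq C(n)\theta$. The function $1-u$ is nonnegative and vanishes somewhere. The inhomogeneous Harnack inequality, applied on local covers along a path of length at most $2D$, gives $1-u\leq C(n,D)\theta$. Interior $W^{2,p}$ estimates in harmonic coordinates on the local covers then give $\Vert u-1\Vert_1\leq C(n,D)\theta$.

For small $\theta$, the invariant metric $\tilde g=u^{4/(n-2)}\bar g$ therefore has
\begin{align}
S(\tilde g)=\kappa u^{-4/(n-2)}\in[\kappa,2\kappa].
\end{align}
It is $A'$-regular with $A'=A'(n,\theta,D)$. If $\kappa=0$, we take $g'=\tilde g$. This is necessarily the case when $M$ is a single orbit. Indeed, the isotropy algebras then vanish, as in Lemma~\ref{l:ideal}, so $\bar g$ is locally a left-invariant metric on a nilpotent group, and $S(\bar g)\leq0$.

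If $\kappa>0$, then $\diam(M,g_\theta)>d_0$, and Assumption~\ref{a:inv} holds for $\tilde g$ as in Subsection~\ref{s:general}. Theorem~\ref{t:lower} with $v=0$ gives an invariant scalar-flat metric $g'$, and its bounds do not degenerate as $\kappa\to0$.

In both cases $\Vert g'-g\Vert_1\leq C(n,D)\sqrt\theta$, and roundness follows as before. It remains to take $\theta$ small in terms of $n$, $D$ and $\epsilon$.
\end{proof}

\subsection{Collapsing sequences}
\begin{proof}[Proof of Theorem~\ref{t:seq}]
By a diagonal argument, it suffices to show that for each $\epsilon>0$, every subsequence has a further subsequence along which the conclusions hold with errors at most $\epsilon$.

Fix $\theta$ small. After passing to a subsequence, the manifolds $(M_i,(g_i)_\theta)$ converge to a space $X_\theta$, and the identity maps of $M_i$ converge to an $e^{C\theta}$-bi-Lipschitz homeomorphism $X_\theta\to X$. Take the pure structures from part (2) of Theorem~\ref{t:pure}. If $X$ is a point, each $M_i$ is a single orbit. Otherwise the orbits become small compared with $\diam M_i$, so Assumption~\ref{a:inv} holds for some $t$. The arguments of Subsections~\ref{s:general} and~\ref{s:flat} therefore apply to these structures. They give invariant metrics $g_i'$ with $S(g_i')\equiv v$ and $\Vert g_i'-g_i\Vert_1\leq C\sqrt\theta$, where $C$ depends only on $n$, $v$ and $\diam X$. We let $F_i$ be the composition $M_i\to X_\theta\to X$.

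Finally, suppose that $X$ is a closed Riemannian manifold. By Fukaya \cite[Theorem~0.5]{Fuk}, a neighborhood of any point of $X_\theta$ is the quotient of a smooth Riemannian ball by a compact group $G$ of isometries fixing its center. The tangent cone there is $\RR^l/G$, and it is $e^{C\theta}$-bi-Lipschitz to a Euclidean space.

If $G$ acted nontrivially, there would be a unit vector $\xi$ whose $G$-orbit has mean zero. Every direction in the cone would then make an angle at most $\pi/2$ with $[\xi]$, which is impossible for small $\theta$. So $X_\theta$ is a smooth closed Riemannian manifold, and $M_i\to X_\theta$ is a fibration with infranil fibers. For small $\theta$, the almost isometric homeomorphism $X_\theta\to X$ can be approximated by a diffeomorphism \cite{Shik}. Using this diffeomorphism in the definition of $F_i$ completes the proof.
\end{proof}

\end{document}
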